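\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^{\star}}\sum}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Carmichael Numbers in Arithmetic Progressions\\ from One Large Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Larsen's theorem that an arithmetic progression with no
local obstruction contains more than $x^{1/168-\epsilon}$ Carmichael numbers below
$x$, and we raise the exponent $1/168$ to $0.51$. Our Carmichael numbers have many
small prime factors and one large one. The large prime is chosen to satisfy
Korselt's criterion at the small primes, and the large sieve shows that the small
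primes can then be exchanged so as to satisfy it at the large one. The analytic
results we use were all known by 1975.
\end{abstract}

\section{Introduction}

A \emph{Carmichael number} is a composite number $n$ that divides $a^n-a$ for all
integers $a$. Korselt \cite{K} showed that these are exactly the square-free
composite $n$ with $p-1\mid n-1$ for each prime $p\mid n$.

Alford, Granville, and Pomerance \cite{AGP} proved that there are infinitely many
of them. After work of Banks and Pomerance \cite{BP} and Matom\"aki \cite{M},
Wright \cite{W13} proved the same within any reduced residue class. Other classes
were harder, and until 2025 it was unknown whether $3$ divides infinitely many
Carmichael numbers. Larsen \cite{L} then determined which progressions contain a
Carmichael number and showed that each of them contains more than
$x^{1/168-\epsilon}$ below $x$. His is the only proof of this that we know, and our
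purpose is to give a simpler one.

Let us recall where the difficulty lies. The basic plan, due to Erd\H{o}s
\cite{E}, is to find a modulus divisible by $p-1$ for very many primes $p$, and
then a product of these primes which is $1$ to that modulus. In \cite{AGP} the
primes have the form $dk+1$ for one large $k$, and the product comes from a
zero-sum theorem. To obtain a multiple of a given $m_0>1$, the product must instead
be congruent to $m_0^{-1}$. This is impossible modulo $k$, and in any case a
zero-sum theorem reaches only the identity. Larsen uses two families of primes,
each of which repairs the congruence required by the other. (Wright \cite{W24}
independently used two families in a conditional setting.) Much of \cite{L} goes
into showing that neither family is trapped in an unsuitable subgroup. This takes a
random construction of the moduli, a tailored Bombieri--Vinogradov theorem, and
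large sieve inequalities for characters of fixed order, which rest on power
reciprocity.

We replace one of the two families by a single prime. Take the primes $p\le y$ in a
suitable residue class for which $p-1$ has no prime factor above $y^{0.49}$, and
let $L$ be the least common multiple of the numbers $(p-1)/2$. We make no attempt
to learn which classes mod $L$ are products of these primes. The pigeonhole
principle gives a large set $\cA$ of products lying in \emph{some} class $a$ mod
$L$. If $P$ is a prime with $m_0aP\equiv1\md L$, then for every $A\in\cA$ the
number $m_0AP$ satisfies Korselt's condition at the primes dividing $A$.

It remains to choose $A$ so that the condition holds at $P$. By Brun's sieve, we
can arrange that $P-1$ is a harmless factor times a number $R$ with no small prime
factors. Because $0.49<1/2$, the set $\cA$ can be built from sets whose cardinality
exceeds the square root of their largest element. The ordinary large sieve then
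shows that $\cA$ meets every reduced class mod $R$ for nearly all such $R$. In
particular, we can solve $m_0A\equiv1\md R$.

To state the result, consider a progression $r\md m$ and write $g=(r,m)$. Let
$\lambda(g)$ be the exponent of $(\mathbb Z/g\mathbb Z)^\times$. Following
\cite{L}, we call the progression \emph{Carmichael compatible} when all of the
following hold:
\begin{itemize}
\item[(i)] $(g,2\phi(g))=1$;
\item[(ii)] $(\lambda(g),m)\mid r-1$;
\item[(iii)] if $36\mid m$ and $r\equiv3\md{12}$, then $r/g\not\equiv5,7\md{12}$.
\end{itemize}
No other progression contains a Carmichael number, as we recall in
Section~\ref{end}.

\begin{theorem}\label{main}
Suppose $r\md m$ is Carmichael compatible and $\epsilon>0$. For all sufficiently
large $x$, more than $x^{0.51-\epsilon}$ Carmichael numbers $n<x$ satisfy
$n\equiv r\md m$.
\end{theorem}

An elementary argument in Section~\ref{end} reduces the theorem to the next
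statement, which is proved in Sections~\ref{AP}--\ref{seeds}.

\begin{proposition}\label{workhorse}
Fix positive integers $m_0$, $q_0$, $u$ with
\[
12m_0\mid q_0,\qquad (u,q_0)=1,\qquad (u-1,q_0)\mid m_0u-1.
\]
As $x\to\infty$, there are at least $x^{0.51-o(1)}$ square-free integers
$\Pi\in(1,x]$ such that $\Pi\equiv u\md{q_0}$ and $p-1\mid m_0\Pi-1$ for every
prime $p\mid\Pi$.
\end{proposition}

Borrowing Larsen's term, we call these integers $\Pi$ \emph{Carmichael seeds}.

Several of our ideas come from earlier work. The closest in method is Shunia's
construction of Williams numbers \cite{S}. From it we take the idea of using
correction primes for a common modulus, and then meeting the new conditions they
create by exchanging products that agree to that modulus. Shunia uses many small
correction primes and the extended Riemann hypothesis, whereas we use one very
large prime and the large sieve. A single large auxiliary prime also appears in a
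conditional construction of Wright \cite{W26}. Applying the large sieve to products
of small primes goes back to Linnik \cite{Li}, and it is done in \cite{L} as well.
Section~\ref{end} is a shortened form of Larsen's local analysis. We assume no
result from any of these papers.

The total number of Carmichael numbers up to $x$ was recently shown to be
$x^{1-o(1)}$ by Kohlmeyer, Kruer, Howe, and Huffman \cite{KKHH}. A second proof
\cite{GC} derives this from the generalized Riemann hypothesis and an estimate for
smooth shifted primes, both announced in 2026. We need neither of these inputs.

\section{Notation}\label{notation}

The letters $p$, $\ell$, and $P$ denote primes. We write $(a,b)$ and $[a,b]$ for
the greatest common divisor and least common multiple, and $\phi$, $\mu$, $\omega$
for Euler's function, the M\"obius function, and the number of distinct prime
factors. As usual, $\pi(x;q,b)$ counts the primes $p\le x$ with $p\equiv b\md q$,
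and $\vartheta(x;q,b)$ counts them with weight $\log p$. A starred sum runs over
primitive characters. An integer is \emph{$W$-rough} if it has no prime factor
$\le W$.

We collect here the parameters of Sections~\ref{set-up}--\ref{seeds}. Given a large
$x$, define $y$ by $\log x=y^{0.49}\log^6y$, and put
\[
t=\lceil y^{0.49}\rceil,\qquad N=y^t,\qquad J=\lceil\log^4y\rceil,\qquad X=N^{J/2}.
\]
The small primes will be at most $y$. They will be grouped into $2J$ products of
$t$ primes each, together with one longer product, and the large prime will be at
most $X$. For large $x$ we have
\begin{equation}\label{sizes}
\log X\le y=N^{o(1)},\qquad N^{100}\le X^{1/(\log\log X)^3},\qquad N^{J}=x^{o(1)}.
\end{equation}

\section{Primes in Arithmetic Progressions}\label{AP}

This section supplies first the small primes and then the large one. For the small
primes we use the Bombieri--Vinogradov theorem \cite[Chapter 28]{D} in the form
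\begin{equation}\label{BV}
\sum_{q\le y^{0.495}}\ \max_{(b,q)=1}\Big|\pi(y;q,b)-\frac{\pi(y)}{\phi(q)}\Big|
\ll\frac y{\log^3y},
\end{equation}
and the Brun--Titchmarsh inequality \cite[Theorem 2]{MV73},
\begin{equation}\label{BT}
\pi(y;q,b)\le\frac{2y}{\phi(q)\log(y/q)}\qquad(q<y,\ (b,q)=1).
\end{equation}
The method of the next lemma is classical; compare Goldfeld \cite{Go} and
Pomerance \cite{P}.

\begin{lemma}\label{smooth}
For fixed $q_0$ and large $y$, there are $\gg_{q_0}y/\log y$ primes $p\le y$ such
that $p\equiv-1\md{q_0}$ and $p-1$ has no prime factor exceeding $y^{0.49}$.
\end{lemma}

\begin{proof}
Let $S=\pi(y;q_0,-1)\sim y/(\phi(q_0)\log y)$, and let $S_\ell$ be the number of
these $S$ primes with $\ell\mid p-1$. Clearly $\sum_\ell S_\ell\log\ell\le S\log y$.
By \eqref{BV} and Mertens' theorem, the primes $\ell\le y^{0.49}$ contribute
$(0.49+o(1))S\log y$ to this sum. Hence
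\[
\sum_{\ell>y^{0.49}}S_\ell\,\frac{\log\ell}{\log y}\le(0.51+o(1))S.
\]
For $y^{0.49}<\ell\le y^{0.54}$, \eqref{BT} gives $S_\ell\le5S/\ell$. Since
$\log(54/49)<1/10$, Mertens' theorem yields
\[
\sum_{y^{0.49}<\ell\le y^{0.54}}S_\ell\le\frac S2.
\]
Adding $0.05$ times the second inequality to the first, we obtain
\[
0.54\sum_{\ell>y^{0.49}}S_\ell\le(0.535+o(1))S.
\]
So at least $(1/108-o(1))S$ of the primes are counted by no $S_\ell$ with
$\ell>y^{0.49}$.
\end{proof}

The modulus for the large prime lies beyond the Siegel--Walfisz range, so we use
Gallagher's prime number theorem. The number $\xi$ below records the effect of a
possible exceptional zero.

\begin{lemma}[Gallagher]\label{gallagher}
There is an absolute constant $c_0>0$ with the following property. If $X$ is large
and $e^{\sqrt{\log X}}\le Q\le X^{c_0}$, then there are a real character $\chi_1$
to some modulus $q_1$ and a number $\xi\in[0,1)$ with $1-\xi\gg1/q_1$ such that
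\[
\vartheta(X;q,b)=\frac X{\phi(q)}\Big(1-\xi\chi_1(b)\mathbf 1_{q_1\mid q}
+O\big((1-\xi)e^{-c_0\log X/\log Q}\big)\Big)
\]
whenever $q\le Q$ and $(b,q)=1$. The implied constants are absolute.
\end{lemma}

\begin{proof}
This restates \cite[Theorem 7]{Ga}, which we quote in the form given in
\cite[Lemmas 4.1 and 4.3]{MV75}. At most one primitive character $\chi_1$ of
conductor $q_1\le Q$ is exceptional. If it exists, it is quadratic and its
$L$-function has a real zero $\beta$ with $1/q_1\ll1-\beta\ll1/\log Q$, and we put
$\delta=(1-\beta)\log Q$ and $\xi=X^{-1}\sum_{n\le X}n^{\beta-1}$. Otherwise we put
$\delta=1$, $\xi=0$, and $q_1=1$. The cited result is that
\[
\sum_{f\le Q}\ \sumstar_{\chi\bmod f}\Big|\sum_{p\le X}\chi(p)\log p
-X\mathbf 1_{f=1}+\xi X\mathbf 1_{\chi=\chi_1}\Big|
\ll\delta Xe^{-c_0\log X/\log Q}.
\]
In the exceptional case, the terms $n>Q$ show that
$1-\xi\ge\frac12(1-e^{-\delta})$. Thus $1-\xi\gg\delta\gg1/q_1$ in both cases, and
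the lemma follows by orthogonality. Passing to primitive characters changes
$\phi(q)\vartheta(X;q,b)$ by $O(q\log q)$, which is negligible as we may assume
$c_0\le1/3$.
\end{proof}

If $P\equiv c\md M$, then $(c-1,M)$ necessarily divides $P-1$. We now show that
$P-1$ need have no other small factors.

\begin{proposition}\label{bigprime}
Let $X$ be large and $W=X^{1/(\log\log X)^3}$. Suppose that $12\mid M$, $M\le W$,
and $(c,M)=1$, and put $D=(c-1,M)$. Then there are $\gg X/(M^4\log^2X)$ primes
$P\le X$ such that $P\equiv c\md M$ and $(P-1)/D$ is $W$-rough. This is uniform in
$M$ and $c$.
\end{proposition}

\begin{proof}
Since $(c-1)/D$ is coprime to $M/D$, we may change $c$ by a multiple of $M$ so that
$(c-1)/D$ is coprime to $M$. Let $Z$ be the product of the primes $\ell\le W$ that
do not divide $M$. It is enough to count primes $P\le X$ with $P\equiv c\md{M^2}$
and $(P-1,Z)=1$. Let $\Sigma$ be the sum of $\log P$ over these primes.

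Choose $b$ with $b\equiv c\md{M^2}$ and $b\equiv1\md Z$, and let $k$ be the least
odd integer above $10\log\log X$. Truncated inclusion-exclusion (Brun's pure sieve)
gives
\[
\Sigma\ge\sum_{d\mid Z,\ \omega(d)\le k}\mu(d)\,\vartheta(X;M^2d,b).
\]
The moduli are at most $Q=W^{k+2}$, and $\log X/\log Q\sim(\log\log X)^2/10$.
Lemma~\ref{gallagher} therefore applies. With $d_1=q_1/(q_1,M^2)$ and
$\rho(d)=1-\xi\chi_1(b)\mathbf 1_{d_1\mid d}$, it gives
\[
\vartheta(X;M^2d,b)=\frac X{\phi(M^2)\phi(d)}
\Big(\rho(d)+O\Big(\frac{1-\xi}{\log^3X}\Big)\Big).
\]
If $d_1=1$, then $\rho$ is constant and $q_1\le M^2$. If $d_1>1$, then $\rho(1)=1$.
Either way,
\[
1-\xi\le\rho(1),\qquad0\le\rho(d)\le2\rho(1),\qquad\rho(1)\gg M^{-2}.
\]
By Mertens' theorem, $\sum_{d\mid Z}1/\phi(d)\ll\log X$ and
\[
\sum_{d\mid Z,\ \omega(d)>k}\frac1{\phi(d)}
\le2^{-k}\prod_{\ell\mid Z}\Big(1+\frac2{\ell-1}\Big)\ll\frac1{\log^2X}.
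\]
It follows that
\[
\Sigma\ge\frac X{\phi(M^2)}\bigg(\sum_{d\mid Z}\frac{\mu(d)\rho(d)}{\phi(d)}
+O\Big(\frac{\rho(1)}{\log^2X}\Big)\bigg).
\]
Every prime factor of $Z$ is at least $5$, so
$V=\prod_{\ell\mid Z}(1-\frac1{\ell-1})\gg1/\log X$. If $d_1=1$ or $d_1\nmid Z$,
the last sum equals $\rho(1)V$. Otherwise $\rho(1)=1$ and the sum equals
\[
V\Big(1-\xi\chi_1(b)\prod_{\ell\mid d_1}\frac{-1}{\ell-2}\Big)\ge\frac23V.
\]
Hence $\Sigma\gg X/(M^4\log X)$, and each prime contributes at most $\log X$.
\end{proof}

\section{Constructing $L$ and Families of Products}\label{set-up}

Until the end of Section~\ref{seeds}, fix $m_0$, $q_0$, $u$ as in
Proposition~\ref{workhorse}, and let $x$ be large. Let $\cP$ consist of the primes
in Lemma~\ref{smooth} that exceed $\sqrt y$, and set
\[
L=\operatorname{lcm}\Big\{\frac{p-1}2:p\in\cP\Big\}.
\]
No element of $\cP$ divides $L$. Also $(L,q_0)=1$, because $4\mid q_0$ and
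$(p-1)/2\equiv-1\md{q_0/2}$. Each prime power dividing $L$ is at most $y$, so
\begin{equation}\label{Lsmall}
L\le y^{\pi(y^{0.49})}=e^{O(t)}=N^{o(1)}.
\end{equation}

Split $\cP$ into disjoint sets $\cP_0,\cP_1,\dots,\cP_{2J}$, each of size
$y^{1-o(1)}$. The set $\cP_0$ is held back for the final count. For $1\le j\le2J$,
sort the products of $t$ distinct elements of $\cP_j$ by their residues mod $L$,
and let $\cA_j$ be a largest class. Its elements are at most $N$, and
\begin{equation}\label{dense}
|\cA_j|\ge\frac1L\binom{|\cP_j|}t\ge\frac1L\Big(\frac{|\cP_j|}t\Big)^t
=N^{0.51-o(1)}\ge N^{0.505}.
\end{equation}
Define
\[
\cA=\{A_1\cdots A_{2J}:A_j\in\cA_j\text{ for each }j\}.
\]
Since the $\cP_j$ are disjoint, these products are distinct and square-free. They
all lie in one reduced class $a$ mod $L$. They are also all $1$ mod $q_0$, since
each has an even number of prime factors.

\section{Covering Residue Classes}\label{heart}

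Although $\cA$ occupies a single class mod $L$, it fills the unit group of nearly
every rough modulus. Call a positive integer $R\le X$ \emph{bad} if it is
$N^{100}$-rough and some reduced class mod $R$ contains no element of $\cA$.

\begin{proposition}\label{cover}
There are at most $XN^{-1/2}$ bad integers.
\end{proposition}

\begin{proof}
We use the large sieve inequality \cite[Theorem 7.13]{IK} in the following form. If
$\cS$ is a non-empty set of positive integers not exceeding $Y$, then
\begin{equation}\label{LS}
\sum_{f\le\sqrt Y}\ \sumstar_{\chi\bmod f}
\Big|\frac1{|\cS|}\sum_{n\in\cS}\chi(n)\Big|^2\le\frac{2Y}{|\cS|}.
\end{equation}
Let $\alpha_j(\chi)$ be the mean value of $\chi$ on $\cA_j$, so that
$\alpha=\alpha_1\cdots\alpha_{2J}$ is the mean value on $\cA$.

Suppose $R$ is bad and $\cA$ misses the reduced class $b$ mod $R$. Then
$\sum_{\chi\bmod R}\overline{\chi(b)}\alpha(\chi)=0$. The elements of $\cA$ are
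coprime to $R$, so the principal character contributes $1$, and $\alpha(\chi)$ is
unchanged when $\chi$ is replaced by the primitive character inducing it. Every
divisor $f>1$ of $R$ exceeds $N^{100}$, and therefore
\[
1\le\sum_{f\mid R,\ f>N^{100}}\ \sumstar_{\chi\bmod f}|\alpha(\chi)|.
\]
Summing over $R$, we find that the number of bad integers is at most
\begin{equation}\label{badcount}
X\sum_{N^{100}<f\le X}\frac1f\ \sumstar_{\chi\bmod f}|\alpha(\chi)|.
\end{equation}

Divide this sum into the ranges $N^{(k-1)/2}<f\le N^{k/2}$, for integers
$200<k\le J$. Since $|\alpha_j|\le1$ for all $j$,
\[
|\alpha|\le\tfrac12|\alpha_1\cdots\alpha_k|^2
+\tfrac12|\alpha_{k+1}\cdots\alpha_{2k}|^2.
\]
By \eqref{dense}, each of the two products on the right is the mean value of $\chi$
on a set of at least $N^{0.505k}$ distinct integers not exceeding $N^k$. So
\eqref{LS}, with $Y=N^k$, shows that the $k$th range contributes at most
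\[
X\cdot N^{-(k-1)/2}\cdot2N^{0.495k}=2XN^{1/2-k/200}
\]
to \eqref{badcount}. The sum of this over $k\ge201$ is less than $XN^{-1/2}$ when
$N$ is large.
\end{proof}

\section{Constructing Carmichael Seeds}\label{seeds}

\begin{proof}[Proof of Proposition~\ref{workhorse}]
Let $B$ be any product of an even number of distinct primes from $\cP_0$. We will
extend $B$ to a Carmichael seed $ABP$, choosing first $P$ and then $A\in\cA$.

Put $M=q_0L$, and define a reduced class $c$ mod $M$ by
\[
c\equiv u\md{q_0},\qquad c\equiv(m_0aB)^{-1}\md L.
\]
Let $D=(c-1,M)=(u-1,q_0)(c-1,L)$. By \eqref{sizes} and \eqref{Lsmall},
Proposition~\ref{bigprime} provides at least $XN^{-o(1)}$ primes $P\le X$ with
$P\equiv c\md M$ for which $R=(P-1)/D$ is $N^{100}$-rough. This is more than
$XN^{-1/2}+y$. By Proposition~\ref{cover}, we may therefore choose such a prime
$P>y$ for which $R$ is not bad. Being $N^{100}$-rough, $R$ is coprime to $m_0BD$.
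Hence there is an $A\in\cA$ with
\begin{equation}\label{hit}
m_0AB\equiv1\md R.
\end{equation}

The integer $\Pi=ABP$ is square-free. Since $AB\equiv1\md{q_0}$ and
$A\equiv a\md L$, the choice of $c$ gives
\[
\Pi\equiv u\md{q_0},\qquad m_0\Pi\equiv1\md L.
\]
By the first congruence and our hypothesis on $u$, the even number $(u-1,q_0)$
divides $m_0\Pi-1$. Combining this with the second congruence, we see that both
$2L$ and $D$ divide $m_0\Pi-1$. In particular, $p-1\mid m_0\Pi-1$ for every
$p\mid AB$. Since $P\equiv1\md R$, \eqref{hit} shows that $R$ also divides
$m_0\Pi-1$, and hence so does $DR=P-1$. Thus $\Pi$ is a Carmichael seed.

Different values of $B$ give different seeds, because $B$ is the product of the
prime factors of $\Pi$ that lie in $\cP_0$. Moreover, $AP\le N^{3J}=x^{o(1)}$. Let
$w$ be the largest even integer with $y^wN^{3J}\le x$, so that $y^w=x^{1-o(1)}$ and
$w=y^{0.49+o(1)}$. Taking all $B$ with $w$ prime factors produces
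\[
\binom{|\cP_0|}w\ge\Big(\frac{|\cP_0|}w\Big)^w=y^{(0.51-o(1))w}=x^{0.51-o(1)}
\]
seeds not exceeding $x$.
\end{proof}

\section{From Carmichael Seeds to Carmichael Numbers}\label{end}

We first recall from \cite{L} why compatibility is necessary. Let $n\equiv r\md m$
be a Carmichael number, so that $g\mid n$. Korselt's criterion gives
$(n,2\phi(n))=1$ and $\lambda(g)\mid n-1$, which imply (i) and (ii). If $36\mid m$
and $r\equiv3\md{12}$, then $3\mid g$, $12\mid m/g$, and neither $3$ nor $4$
divides $n-1$. Every prime factor of $n/g$ is then $-1$ mod $12$, so
$r/g\equiv n/g\equiv\pm1\md{12}$.

Now assume that $r\md m$ is Carmichael compatible. By (i), $g$ is odd, square-free,
and coprime to $\lambda(g)$. Put $q=72m\lambda(g)$. We begin by choosing the class
of $n/g$ mod $q$.

\begin{lemma}\label{class}
There is an integer $v$ coprime to $q$ such that $gv\equiv r\md m$,
$gv\equiv1\md{\lambda(g)}$, and either $v\equiv\pm1\md{12}$ or $(gv-1,12)>2$.
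\end{lemma}

\begin{proof}
By (ii), the reduced classes $r/g$ mod $m/g$ and $g^{-1}$ mod $\lambda(g)$ agree
modulo $(m/g,\lambda(g))$. They therefore meet in a reduced class modulo
$q'=[m/g,\lambda(g)]$. Choose $v$ in this class and coprime to $q$. If
$12\nmid q'$, then every unit modulo $(q',12)$ is $\pm1$, so we can also arrange
that $v\equiv\pm1\md{12}$.

Since $gv$ is odd, the only case left is that $12\mid q'$ and $(gv-1,12)=2$. Here
$\lambda(g)$, which divides $gv-1$, is divisible by neither $3$ nor $4$. Hence
$12\mid m/g$, and every prime factor of $g$ other than $3$ is $-1$ mod $12$. If
$3\nmid g$, then $g\equiv\pm1$ and $gv\equiv-1\md{12}$, so $v\equiv\pm1\md{12}$. If
$3\mid g$, then $36\mid m$ and $r\equiv gv\equiv3\md{12}$, so
$v\equiv r/g\equiv\pm1\md{12}$ by (iii).
\end{proof}

Fix such a $v$, and put $s=(gv-1,12)\in\{2,4,6,12\}$. Call a reduced class $b$ mod
$q$ \emph{admissible} if, for every integer $n$ in the class, $n-1$ is a divisor of
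$s$ times an integer coprime to $q$.

\begin{lemma}\label{factor}
For some $j\in\{2,3\}$, there are admissible classes $b_1,\dots,b_j$ with
$v\equiv b_1\cdots b_j\md q$.
\end{lemma}

\begin{proof}
For each prime $\ell\mid q$, let $\ell^*$ be the least power of $\ell$ not dividing
$s$. It divides $q$ because $72\mid q$. A reduced class is admissible if it is not
$1$ modulo any $\ell^*$. Once $j$ is chosen, the Chinese remainder theorem lets us
work separately modulo the power of each $\ell$ in $q$. There the factors must
avoid the subgroup $H$ of units that are $1$ mod $\ell^*$, whose index is
$\phi(\ell^*)\ge2$.

If the index is at least $3$, then any unit $v'$ is a product of two units outside
$H$: take the first outside $H\cup v'H$. Splitting one factor again gives a product
of three. If the index is $2$, then $\ell^*\in\{3,4\}$, and $v$ is a product of $j$
units outside $H$ exactly when $v\equiv(-1)^j\md{\ell^*}$. This only fixes the
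parity of $j$. Both $\ell^*=3$ and $\ell^*=4$ occur only when $s=2$. In that case
$v\equiv\pm1\md{12}$, so the two parities agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the prime number theorem for progressions, we can fix some $z>q$ and distinct
primes $p_i\in(z,2z]$ with $p_i\equiv b_i\md q$ for $1\le i<j$. Let $T$ be their
product, and let $K$ be the largest divisor of $\phi(T)$ coprime to $q$. By
admissibility, $p_i-1\mid sK$. All prime factors of $\phi(T)$ are less than $z$, so
$q$, $T$, and $K$ are pairwise coprime.

Set $m_0=gT$ and $q_0=qTK$, and choose a positive integer $u$ with
\[
u\equiv b_j\md q,\qquad u\equiv-1\md T,\qquad u\equiv m_0^{-1}\md K.
\]
Then $12m_0\mid q_0$ and $(u,q_0)=1$. Since $m_0u\equiv gv\md q$, every integer
$n\equiv m_0u\md{q_0}$ satisfies
\begin{equation}\label{local}
n\equiv r\md m,\qquad\lambda(g)\mid n-1,\qquad sK\mid n-1.
\end{equation}
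As $b_j$ is admissible and $T$ is odd, $(u-1,q_0)$ divides $sK$, which divides
$m_0u-1$ by \eqref{local}. So Proposition~\ref{workhorse} applies, and it gives at
least $x^{0.51-o(1)}$ Carmichael seeds $\Pi\le x/(2m_0)$.

For each of them, $n=m_0\Pi$ is composite and less than $x$. It is square-free
because $\Pi$ is coprime to $q_0$, and it satisfies \eqref{local}. We have
$p-1\mid n-1$ for $p\mid gT$ by \eqref{local}, and for $p\mid\Pi$ because $\Pi$ is
a seed. By Korselt's criterion, $n$ is a Carmichael number, and $n\equiv r\md m$.
\end{proof}

\end{document}
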